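\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corr}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ot}{\otimes}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cj}[2]{{}^{#1}\!{#2}}
\newcommand{\ov}{\overline}

\begin{document}

\title{A short proof of the classification of \'etale algebras\\ in twisted Drinfeld centres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the Davydov--Simmons classification of \'etale algebras in the twisted Drinfeld centre of a finite group from Frobenius reciprocity.
One change of the 3-cocycle by a coboundary then gives their local modules, and with them the classification of Lagrangian algebras.
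\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short proof of a theorem of Davydov and Simmons \cite{ds}: every \'etale algebra in the twisted Drinfeld centre $\Z(G,\alpha)$ is one of the algebras $A(H,F,\gamma,\varepsilon)$ attached to subgroups $F\trianglelefteq H\subset G$ and a pair of cochains. We also reprove the accompanying results of \cite{ds} on local modules, Lagrangian algebras and full centres. Beyond the standard constructions recalled in section \ref{prel}, no result about tensor categories is assumed.

There are two ingredients. The first is that the transfer from $H$ to $G$ is an ordinary coinduced module (section \ref{transfer}). Its universal property supplies the multiplication of $A(H,F,\gamma,\varepsilon)$ and verifies all the axioms, with no cocycle computation. This is enough for the classification (theorem \ref{main}) and for the full centre (theorem \ref{full}). The second is that $\gamma$ and $\varepsilon$ can be removed: after $\alpha|_H$ is changed by a suitable coboundary, both are equal to $1$ and the cocycle is inflated from a cocycle $\ov\alpha$ on $H/F$ (proposition \ref{untwist}). Taking $F$-coinvariants then identifies local modules with objects of $\Z(H/F,\ov\alpha)$ (theorem \ref{local}). In particular, the Lagrangian algebras are those with $F=H$ (corollary \ref{lagr}). We do not need the diagram computations of \cite[section 3.4]{ds}, the recognition theorem in the appendix of \cite{ds}, the transitivity of local modules from \cite{ffrs}, or any formula for dimensions of categories.

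The statements are due to Davydov \cite{da} for trivial $\alpha$ and to \cite{ds} in general. From these papers we keep the step of cutting an algebra by a minimal idempotent and showing that the homogeneous components of the result are at most one-dimensional. Hannah, Laugwitz and Ros Camacho \cite{hlr} gave another proof, constructing the transfer as a Frobenius monoidal functor with the help of explicit cocycle identities; they also cover positive characteristic, which we do not. The principle that right adjoints of monoidal functors preserve algebras goes back to Kelly \cite{ke}, and is applied to centres in \cite{dc,flp}. It is known that $\alpha|_H$ is cohomologous to an inflated cocycle \cite{hlr}, and Lin and Zheng \cite{lz} label \'etale algebras by tensor functors $\V(H,\alpha)\to\V(H/F,\ov\alpha)$. Proposition \ref{untwist} is a direct construction of such a functor, modelled on the Teichm\"uller cocycle \cite{em}. Local modules can also be found from Schauenburg's general theorem on centres of categories of modules \cite{sch}. Changing the cocycle \emph{before} looking at local modules makes that theorem unnecessary as well.

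\section{Preliminaries}\label{prel}

The field $k$ is algebraically closed of characteristic zero. Vector spaces are finite-dimensional, algebras are non-zero, and cochains are normalised with values in $k^*$. We fix a finite group $G$ with identity $e$ and a 3-cocycle $\alpha$, so that
\begin{equation}\label{cocycle}
\alpha(g,h,l)\,\alpha(f,gh,l)\,\alpha(f,g,h)=\alpha(fg,h,l)\,\alpha(f,g,hl).
\end{equation}
Restrictions of $\alpha$ to subgroups are also denoted by $\alpha$. We write $\cj gf=gfg^{-1}$ and, for a 2-cochain $\varphi$,
$$d\varphi(f,g,h)=\frac{\varphi(g,h)\,\varphi(f,gh)}{\varphi(f,g)\,\varphi(fg,h)}.$$

\subsection{The category $\Z(G,\alpha)$}

Let $\V(G,\alpha)$ be the category of $G$-graded vector spaces with the associator
$$v\ot(v'\ot v'')\mapsto\alpha(f,g,h)\,(v\ot v')\ot v''$$
on vectors of degrees $f,g,h$. Let $I(g)$ be the space $k$ placed in degree $g$.

The category $\Z(G,\alpha)$ is the monoidal centre of $\V(G,\alpha)$. Writing the half-braiding $z_X:X\ot V\to V\ot X$ of an object $V$ as $x\ot v\mapsto g.v\ot x$ for $x\in X_g$ gives its usual description \cite{dpr,ma}. An object is a graded space $V$ with bijective linear operators $g:V_f\to V_{gfg^{-1}}$ satisfying
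\begin{equation}\label{action}
(gh).v=\alpha(g,h|f)\,g.(h.v)\quad(v\in V_f),\qquad
\alpha(g,h|f)=\frac{\alpha(g,\cj hf,h)}{\alpha(g,h,f)\,\alpha(\cj{gh}f,g,h)}.
\end{equation}
Morphisms are graded maps commuting with the operators. For $v\in V_f$ and $w\in W_g$, the action on the tensor product is
\begin{equation}\label{tensor}
h.(v\ot w)=\alpha(h|f,g)\,h.v\ot h.w,\qquad
\alpha(h|f,g)=\frac{\alpha(h,f,g)\,\alpha(\cj hf,\cj hg,h)}{\alpha(\cj hf,h,g)},
\end{equation}
and the braiding and the ribbon twist are
$$c(v\ot w)=f.w\ot v,\qquad \theta(v)=f.v.$$

\subsection{Algebras and local modules}

A commutative algebra in $\Z(G,\alpha)$ is an object $A$ with a graded product and an invariant unit $1\in A_e$ such that
\begin{equation}\label{algebra}
a(bb')=\alpha(f,g,g')\,(ab)b',\qquad h.(ab)=\alpha(h|f,g)\,(h.a)(h.b),\qquad ab=(f.b)a
\end{equation}
for $a,b,b'$ of degrees $f,g,g'$. The scalars are $1$ whenever one of the degrees is $e$. So $A_e$ is an ordinary commutative algebra on which $G$ acts by automorphisms, and its elements commute and associate with everything.

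The canonical trace $\tau:A\to k$ vanishes outside degree $e$, and sends $a\in A_e$ to the trace of multiplication by $a$ on $A$. It is $G$-invariant. As in \cite{ds}, we call $A$ \emph{separable} if the form $\tau(ab)$ is non-degenerate, and \emph{\'etale} if it is commutative, separable and not a direct sum of two algebras.

A right $A$-module $M$ is \emph{local} if its action is unchanged by the double braiding:
\begin{equation}\label{locality}
ma=(\cj gf.m)(g.a),\qquad m\in M_g,\ a\in A_f.
\end{equation}
For example, $A$ is local. Local modules form a braided category $\Z(G,\alpha)_A^\loc$ \cite{pa}. Its tensor product is $\ot_A$, formed with the left action $am=(f.m)a$, and its associator and braiding are induced from $\Z(G,\alpha)$. If $A$ is \'etale and $\theta_A=1$, it also inherits the ribbon twist \cite{ko}. A commutative algebra $A$ is \emph{Lagrangian} if all its local modules are direct sums of copies of $A$.

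\subsection{Changing the cocycle}\label{gauge}

For a 2-cochain $\varphi$ on $G$, the identity functor with the tensor structure $v\ot w\mapsto\varphi(f,g)^{-1}v\ot w$ is a tensor equivalence $\V(G,\alpha)\to\V(G,\alpha/d\varphi)$. It induces a braided equivalence $\Z(G,\alpha)\to\Z(G,\alpha/d\varphi)$, which we call \emph{regauging by $\varphi$}. The action on an object and the product of an algebra become
\begin{equation}\label{regauge}
h*v=\frac{\varphi(\cj hf,h)}{\varphi(h,f)}\,h.v,\qquad a*b=\frac{ab}{\varphi(f,g)},
\end{equation}
where $v,a$ have degree $f$ and $b$ has degree $g$. Since $f*v=f.v$, regauging preserves the twist.

\section{Commutative algebras in $\Z(G,\alpha)$}

\subsection{Transfer}\label{transfer}

Let $H\subset G$ be a subgroup and $T\ni e$ a set of representatives of the cosets $tH$. An \emph{$H$-space} is a $G$-graded space with operators as in \eqref{action}, given only for elements of $H$. An \emph{$H$-map} is a graded map commuting with these operators. Objects of $\Z(G,\alpha)$ and of $\Z(H,\alpha)$ are $H$-spaces, and by \eqref{tensor} a tensor product of $H$-maps between them is an $H$-map.

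\begin{lem}[Frobenius reciprocity]\label{frob}
For each $V\in\Z(H,\alpha)$ there are an object $E(V)\in\Z(G,\alpha)$ and an $H$-map $\ev:E(V)\to V$ with the following properties.
\begin{enumerate}
\item[(a)] Every $H$-map $M\to V$ with $M\in\Z(G,\alpha)$ equals $\ev\circ\psi$ for a unique morphism $\psi:M\to E(V)$, called its \emph{lift}.
\item[(b)] The map $a\mapsto(\ev(t^{-1}.a))_{t\in T}$ is a bijection $E(V)_f\to\bigoplus_{t\in T}V_{t^{-1}ft}$ for each $f\in G$.
\end{enumerate}
\end{lem}
\begin{proof}
Objects of $\Z(G,\alpha)$ are the modules over the twisted double $D$ of \cite{dpr}. This is the associative algebra with basis $g\delta_f$ (``project to degree $f$, then apply $g$''), whose non-zero products are
$$(g\delta_{hfh^{-1}})(h\delta_f)=\alpha(g,h|f)^{-1}\,(gh)\delta_f.$$
The $H$-spaces are the modules over the subalgebra $D'$ spanned by the $h\delta_f$ with $h\in H$, $f\in G$. Let $E(V)=\mathrm{Hom}_{D'}(D,V)$ and let $\ev$ be evaluation at $1$. Then (a) is the universal property of a coinduced module. Part (b) holds because $D$ is a free left $D'$-module on the elements $\sum_ft^{-1}\delta_f$, $t\in T$.
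\end{proof}

\begin{lem}\label{lift}
Let $B$ be a commutative algebra in $\Z(H,\alpha)$ and $N$ a local $B$-module. Then $E(B)$ is a commutative algebra and $E(N)$ is a local $E(B)$-module, in a unique way such that $\ev$ preserves the unit and the products.
\end{lem}
\begin{proof}
The unit, the product and the action have to be the lifts of $1\mapsto1$, $a\ot b\mapsto\ev(a)\ev(b)$ and $m\ot a\mapsto\ev(m)\ev(a)$. Being graded, $\ev$ is compatible with associators. It is also compatible with braidings: for $a\in E(V)_f$ and $b\in E(W)$,
$$\ev(f.b)\ot\ev(a)=c\big(\ev(a)\ot\ev(b)\big).$$
Indeed, if $f\in H$ then $\ev(f.b)=f.\ev(b)$, and otherwise $\ev(a)=0$. Now each axiom to be checked is an equality of two morphisms into $E(B)$ or $E(N)$. By lemma \ref{frob}(a) we may compose it with $\ev$, and then it follows from the same axiom for $B$ or $N$.
\end{proof}

Sending $a\in E(V)$ to the function $x\mapsto\ev(x^{-1}.a)$ on $G$ identifies $E$ with the transfer of \cite[section 3.3]{ds}, and $\ev$ with evaluation at $e$.

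\begin{lem}\label{cut}
Let $A$ be a commutative algebra in $\Z(G,\alpha)$ and $M$ a local $A$-module. Let $p\in A_e$ be an idempotent with stabiliser $H$ whose translates $t.p$, $t\in T$, are orthogonal with sum $1$. Then $Ap$ is a commutative algebra in $\Z(H,\alpha)$, the space $Mp$ is a local $Ap$-module, and there are natural isomorphisms
$$A\simeq E(Ap),\qquad M\simeq E(Mp)$$
of algebras and of modules.
\end{lem}
\begin{proof}
For $0\ne m\in M_gp$, locality gives $m=mp=m(g.p)$. Hence $p(g.p)\neq0$ and $g\in H$. So the $H$-stable subspaces $Mp$ and $Ap$ lie in $\Z(H,\alpha)$, and they inherit the axioms from $M$ and $A$.

Let $\psi:M\to E(Mp)$ be the lift of $m\mapsto mp$. The coordinates of $\psi(m)$ in lemma \ref{frob}(b) are
$$(t^{-1}.m)p=t^{-1}.\big(m(t.p)\big).$$
Since $M=\bigoplus_tM(t.p)$ and $t^{-1}$ maps $M(t.p)$ bijectively onto $Mp$, the map $\psi$ is bijective. This applies to $M=A$ too. Compatibility with the unit and the products can be tested after $\ev$, where it reads $1p=p$ and $(ma)p=(mp)(ap)$.
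\end{proof}

\subsection{\'Etale algebras}

Let $F$ be a normal subgroup of $H$. Given a 2-cochain $\gamma$ on $F$ and a function $\varepsilon:H\times F\to k^*$, consider the space with basis $u_f$, $f\in F$, where $u_f$ has degree $f$, and put
\begin{equation}\label{basis}
u_fu_{f'}=\gamma(f,f')\,u_{ff'},\qquad h.u_f=\varepsilon_h(f)\,u_{hfh^{-1}}.
\end{equation}
On basis vectors, the axioms \eqref{action} and \eqref{algebra} of a commutative algebra in $\Z(H,\alpha)$ read
\begin{align}
d\gamma&=\alpha|_F,\label{e0}\\
\varepsilon_{gh}(f)&=\alpha(g,h|f)\,\varepsilon_g(\cj hf)\,\varepsilon_h(f),\label{e1}\\
\gamma(f,f')\,\varepsilon_h(ff')&=\alpha(h|f,f')\,\varepsilon_h(f)\,\varepsilon_h(f')\,\gamma(\cj hf,\cj h{f'}),\label{e2}\\
\gamma(f,f')&=\varepsilon_f(f')\,\gamma(\cj f{f'},f),\label{e3}
\end{align}
for $g,h\in H$ and $f,f'\in F$. These are the conditions of \cite[section 3.4]{ds}, although the arXiv version prints the two sides of each vertical bar in the opposite order. When they hold, we denote the algebra by $k[F,\gamma,\varepsilon]$ and set
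$$A(H,F,\gamma,\varepsilon)=E(k[F,\gamma,\varepsilon]).$$

\begin{theo}\label{main}
Every \'etale algebra in $\Z(G,\alpha)$ is isomorphic to $A(H,F,\gamma,\varepsilon)$ for some subgroups $F\trianglelefteq H\subset G$ and some $\gamma,\varepsilon$ satisfying \eqref{e0}--\eqref{e3}.
\end{theo}
\begin{proof}
Let $A$ be \'etale. Nilpotent operators have trace zero, so separability gives:
\begin{equation}\label{star}
\text{for each }0\neq a\in A_f\text{ there is }b\in A_{f^{-1}}\text{ such that }ab\text{ is not nilpotent.}
\end{equation}
In particular, the commutative algebra $A_e$ has no non-zero nilpotents, and so is a product of copies of $k$. The group $G$ permutes its minimal idempotents. It does so transitively, since otherwise the sum over an orbit would decompose $A$. Let $p$ be a minimal idempotent, $H$ its stabiliser and $B=Ap$. By lemma \ref{cut}, $B$ is a commutative algebra in $\Z(H,\alpha)$ and $A\simeq E(B)$.

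Since $B_e=kp$, property \eqref{star} shows that each non-zero $a\in B_f$ has a right inverse $a'\in B_{f^{-1}}$. For homogeneous $b\in B$, the element $(ba)a'$ is $b$ times a non-zero scalar. So right multiplication by $a$ is injective on $B$, hence bijective, and $B_ga=B_{gf}$ for all $g$. Therefore $B_f=ka$, and $F=\{f\mid B_f\ne0\}$ is a subgroup of $H$. It is normal because $h.B_f=B_{hfh^{-1}}$. Choose non-zero $u_f\in B_f$ with $u_e=p$, and define $\gamma$ and $\varepsilon$ by \eqref{basis}. Then $B=k[F,\gamma,\varepsilon]$.
\end{proof}

The converse also holds.

\begin{prop}\label{converse}
Let $B=k[F,\gamma,\varepsilon]$. The algebra $A=E(B)$ is \'etale, $\theta_A=1$, and $A_e$ is the algebra $k(G/H)$ of functions on $G/H$. If $p\in A_e$ is the characteristic function of the coset $H$, then $\ev$ restricts to isomorphisms $Ap\simeq B$ and $E(N)p\simeq N$ for all local $B$-modules $N$.
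\end{prop}
\begin{proof}
By lemma \ref{frob}(b), sending $a$ to the function $xH\mapsto\ev(x^{-1}.a)$ is an isomorphism of $G$-algebras $A_e\to k(G/H)$. For $m\in E(N)$, the coordinate $\ev(t^{-1}.(mp))=\ev(t^{-1}.m)\,\ev(t^{-1}.p)$ is $\ev(m)$ if $t=e$ and zero otherwise. So $\ev:E(N)p\to N$ is bijective, and in particular $Ap\simeq B$.

The invariants of $A_e$ are the constants, so $A$ is indecomposable. To see that a non-zero homogeneous $a$ is not in the kernel of the trace form, act by $G$ to arrange $ap\neq0$. As $Ap\simeq B$, there is $b\in Ap$ with $ab=p$, and $\tau(p)=|F|\ne0$. Finally, $\varepsilon_f(f)=1$ by \eqref{e3}, so $\ev\circ\theta_A=\ev$ and $\theta_A=1$.
\end{proof}

\subsection{Removing the cochains}

When $\gamma=\varepsilon=1$, the algebra $k[F,\gamma,\varepsilon]$ is the group algebra $kF$ with the conjugation action. We show that regauging always leads to this case. The idea is to extend the product \eqref{basis} from $F$ to $H$, and to measure how far the extension is from being associative.

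\begin{prop}\label{untwist}
Let $B=k[F,\gamma,\varepsilon]\in\Z(H,\alpha)$. There is a 2-cochain $\varphi$ on $H$ such that regauging by $\varphi$ turns $B$ into $kF$, and $\alpha/d\varphi$ is inflated from a 3-cocycle $\ov\alpha$ on $H/F$.
\end{prop}
\begin{proof}
Let $S\ni e$ be a set of representatives of $H/F$. Let $\mu$ be the product of $B$ and $z$ its half-braiding. For $s\in S$, the object $P^s=I(s)\ot B$ of $\V(H,\alpha)$ has the right action $1\ot\mu$ and the left action $\lambda=(1\ot\mu)(z_{I(s)}^{-1}\ot1)$, with associators suppressed. These make it a $B$-bimodule, because $B$ is an algebra in the centre. By commutativity,
$$\lambda\circ z_{P^s}=\lambda\circ(z_{I(s)}\ot1)(1\ot z_B)=1\ot\mu z_B=1\ot\mu.$$
The sum $P=\bigoplus_sP^s$ is one-dimensional in every degree $h\in H$. Extend the basis of $P^e=B$ to a homogeneous basis $u_h$, $h\in H$, of $P$. For $f\in F$, the invertible element $u_f$ acts bijectively on both sides, and the last display says that
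\begin{equation}\label{normal}
u_hu_f=(h.u_f)\,u_h.
\end{equation}

The right module $P^s\ot_BP^{s'}\simeq I(s)\ot P^{s'}$ has one-dimensional components, in the degrees of the coset $ss'F$. If $r\in S$ represents this coset, any non-zero vector of degree $r$ generates the module freely. So there are isomorphisms of right $B$-modules
$$P^s\ot_BP^{s'}\simeq P^r.$$
Fix them, using the actions of $B$ when $s$ or $s'$ is $e$. They define a product on $P$,
$$u_gu_h=\varphi(g,h)\,u_{gh},\qquad g,h\in H,$$
which extends both actions of $B$. The scalars $\varphi(g,h)$ are non-zero, since $u_{sf}\ot_Bu_h$ is a non-zero multiple of $u_s\ot_Bu_fu_h\ne0$. We have $\varphi|_F=\gamma$, and $\varphi(h,f)=\varepsilon_h(f)\varphi(\cj hf,h)$ by \eqref{normal}. By \eqref{regauge}, regauging by $\varphi$ turns $B$ into $kF$.

Put $\beta=\alpha/d\varphi$. The equality $\beta(g,h,l)=1$ means that $u_g(u_hu_l)=\alpha(g,h,l)(u_gu_h)u_l$. It holds for $h\in F$ because the product is $B$-balanced, and for $l\in F$ because the product is right $B$-linear. Condition \eqref{e1} for $kF\in\Z(H,\beta)$ now reads
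$$1=\beta(g,h|f)=\beta(\cj{gh}f,g,h)^{-1},\qquad f\in F.$$
Thus $\beta=1$ as soon as any one argument lies in $F$. For $f\in F$, the cocycle identity \eqref{cocycle} at $(f,g,h,l)$, $(g,f,h,l)$ and $(g,h,l,f)$ therefore gives
$$\beta(fg,h,l)=\beta(g,h,l),\qquad\beta(g,fh,l)=\beta(gf,h,l),\qquad\beta(g,h,lf)=\beta(g,h,l).$$
As $F$ is normal, $\beta$ depends only on the cosets of its arguments.
\end{proof}

\begin{rem}
The cocycle $\ov\alpha$ is explicit. Choose the basis and the isomorphisms so that $u_{sf}=u_su_f$ and $u_su_{s'}=u_{ss'}$. Then $\varphi$ is given successively on $H\times F$, $F\times H$, $S\times H$ and $H\times H$ by
\begin{align*}
\varphi(sf,f')&=\gamma(f,f')/\alpha(s,f,f'),&\varphi(\cj hf,h)&=\varphi(h,f)/\varepsilon_h(f),\\
\varphi(s,s'f)&=\alpha(s,s',f)\,\varphi(ss',f),&\varphi(sf,h)&=\varphi(f,h)\,\varphi(s,fh)/\alpha(s,f,h),
\end{align*}
and $\ov\alpha$ is $\alpha/d\varphi$ evaluated on any representatives. For example, $H=\mathbb Z/4$, $F=\{0,2\}$, $\alpha=\gamma=1$ and $\varepsilon_h(2)=(-1)^h$ give $\ov\alpha(1,1,1)=-1$.

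As in \cite{ds}, the cocycle $\ov\alpha$ is the associator of $\ot_B$ written in $H/F$-graded components (see the next proof). Its representative depends on choices, and we do not compare ours term by term with the expressions in \cite{ds,gsw}.
\end{rem}

\subsection{Local modules and Lagrangian algebras}

\begin{lem}\label{inflated}
Let $\beta$ be the inflation of a 3-cocycle $\ov\alpha$ along $\pi:H\to H/F$. Then $\Z(H,\beta)^\loc_{kF}$ is ribbon equivalent to $\Z(H/F,\ov\alpha)$.
\end{lem}
\begin{proof}
All the structure scalars of $\Z(H,\beta)$ are pulled back from $\Z(H/F,\ov\alpha)$, and equal $1$ when an argument lies in $F$. So a local $kF$-module is an object $N$ with an ordinary right action $n\mapsto nu_f$ of the group $F$ such that, for $n\in N_g$,
\begin{equation}\label{plain}
nu_f\in N_{gf},\qquad h.(nu_f)=(h.n)\,u_{hfh^{-1}},\qquad nu_f=(\cj gf.n)\,u_{gfg^{-1}}.
\end{equation}
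Let $\ov N=N/\langle nu_f-n\rangle$ be the space of coinvariants. By the first condition, $\ov N$ is $H/F$-graded and each projection $N_g\to\ov N_{\pi(g)}$ is bijective. By the second, the operators $h\in H$ descend to $\ov N$. By the third, those from $F$ become the identity. Hence $\ov N\in\Z(H/F,\ov\alpha)$.

Conversely, for $V\in\Z(H/F,\ov\alpha)$, let $\pi^*V$ have in degree $g$ a copy $\{[v,g]\mid v\in V_{\pi(g)}\}$ of $V_{\pi(g)}$. The formulas
$$h.[v,g]=[\pi(h).v,\ hgh^{-1}],\qquad[v,g]\,u_f=[v,gf]$$
satisfy \eqref{action} and \eqref{plain}. The maps $[v,g]\mapsto v$ and $n\mapsto[\ov n,g]$, for $n\in N_g$, give natural isomorphisms $\ov{\pi^*V}\simeq V$ and $N\simeq\pi^*\ov N$.

The coinvariants of $N\ot_{kF}N'$ are $N\ot_{kF}\ov{N'}$. The left action $u_fn'=(f.n')u_f$ is trivial on $\ov{N'}$, so this space is $\ov N\ot\ov{N'}$. Under this identification, which sends the class of $n\ot n'$ to $\ov n\ot\ov{n'}$, the action \eqref{tensor}, the associator, the braiding and the twist are given by the same formulas on both sides.
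\end{proof}

\begin{theo}\label{local}
The category of local modules over $A(H,F,\gamma,\varepsilon)$ is ribbon equivalent to $\Z(H/F,\ov\alpha)$, with $\ov\alpha$ as in proposition \ref{untwist}.
\end{theo}
\begin{proof}
Let $A$, $B$ and $p$ be as in proposition \ref{converse}. By that proposition and lemma \ref{cut}, the functors $M\mapsto Mp$ and $E$ are quasi-inverse equivalences between local $A$-modules and local $B$-modules. The translates $q$ of $p$ are orthogonal central idempotents with sum $1$, and $qm=mq$ in any local module. Hence
$$M\ot_AM'=\bigoplus_qMq\ot_{Aq}M'q,\qquad(M\ot_AM')p=Mp\ot_BM'p.$$
The associator, the braiding and the twist restrict on these summands to those of $\Z(H,\alpha)^\loc_B$. This gives the first of the ribbon equivalences
$$\Z(G,\alpha)^\loc_A\ \simeq\ \Z(H,\alpha)^\loc_B\ \simeq\ \Z(H,\alpha/d\varphi)^\loc_{kF}\ \simeq\ \Z(H/F,\ov\alpha).$$
The other two come from proposition \ref{untwist} and lemma \ref{inflated}.
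\end{proof}

Let $\gamma$ be a 2-cochain on $H$ with $d\gamma=\alpha|_H$. For $F=H$, condition \eqref{e3} forces $\varepsilon_h(f)=\gamma(h,f)/\gamma(\cj hf,h)$. This $\varepsilon$ does define a commutative algebra $k[H,\gamma]$ in $\Z(H,\alpha)$, namely the result of regauging $kH\in\Z(H,1)$ by $\gamma^{-1}$. Put $L(H,\gamma)=E(k[H,\gamma])$.

\begin{corr}\label{lagr}
Up to isomorphism, the Lagrangian algebras in $\Z(G,\alpha)$ are exactly the algebras $L(H,\gamma)$ with $H\subset G$ and $d\gamma=\alpha|_H$.
\end{corr}
\begin{proof}
A Lagrangian algebra $A$ has no proper non-zero submodule, since this would be a local module of smaller dimension. So $A$ is indecomposable. The kernel $\{a\mid\tau(aA)=0\}$ of the trace form is a submodule, and is proper because $\tau(1)=\dim A\neq0$. So $A$ is \'etale and theorem \ref{main} applies.

By theorem \ref{local}, $A(H,F,\gamma,\varepsilon)$ is Lagrangian if and only if every object of $\Z(H/F,\ov\alpha)$ is a sum of copies of the unit. This holds when $F=H$. Otherwise it fails for the regular representation of $H/F$ placed in trivial degree.
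\end{proof}

\section{Full centre}

Let $B$ be an algebra in $\V(G,\alpha)$. Consider pairs consisting of an object $M\in\Z(G,\alpha)$ and a graded map $\zeta:M\to B$ such that
\begin{equation}\label{central}
b\,\zeta(m)=\zeta(h.m)\,b,\qquad b\in B_h,\ m\in M.
\end{equation}
The \emph{full centre} of $B$ \cite{dc} is the terminal such pair, with the algebra structure for which $\zeta$ is a homomorphism.

\begin{theo}\label{full}
The full centre of $k[H,\gamma]\in\V(G,\alpha)$ is $L(H,\gamma)$.
\end{theo}
\begin{proof}
Since $k[H,\gamma]$ is commutative in $\Z(H,\alpha)$, we have $u_h\zeta(m)=(h.\zeta(m))u_h$ for $h\in H$. Right multiplication by $u_h$ is injective, so \eqref{central} says exactly that $\zeta$ is an $H$-map. By lemma \ref{frob}(a) the terminal pair is $(E(k[H,\gamma]),\ev)$, and $\ev$ is a homomorphism by lemma \ref{lift}.
\end{proof}

This recovers the matching, found in \cite{ds}, between Lagrangian algebras and Ostrik's labels $(H,\gamma)$ for indecomposable module categories over $\V(G,\alpha)$ \cite{os}.

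\end{document}
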